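\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A bound without logarithms for the minimum degree\\ of minimal Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_r(K_k)$ be the least minimum degree of a graph that is minimal with respect to being $r$-Ramsey for $K_k$. Bamberg, Bishnoi and Lesgourgues conjectured that $s_r(K_k)$ is at most $r^2k^2$ times logarithmic factors. We prove that $s_r(K_k)=O(r^2k^2)$, with an absolute constant, as soon as $k\geq(\log r)^{1+o(1)}$. The main ingredient is an explicit $K_{k+1}$-free graph on at most $(2+o(1))k$ vertices, available for every large $k$, which still contains $K_k$ after any $k/\mathrm{polylog}\,k$ vertices are deleted. The same graph shows that the vertex Folkman numbers of $K_k$ are at most $k\,\mathrm{polylog}\,k$ for any fixed number of colours.
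\end{abstract}

\section{Introduction}

We write $G\to(H)_r$ if, however the edges of $G$ are coloured with $r$ colours, some colour class contains $H$. If this holds for $G$ and fails for all its proper subgraphs, then $G$ is \emph{$r$-Ramsey-minimal for $H$}. The least minimum degree of such a graph is denoted by $s_r(H)$. Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} proved that $s_2(K_{k+1})=k^2$. Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} took up the problem of describing $s_r(K_k)$ as a function of both $r$ and $k$.

For fixed $k$ the order of magnitude is now known. It was determined up to a power of $\log r$ in~\cite{FGLPS}. The answer $\Theta(r^2\log r)$ is due to Guo and Warnke~\cite{GW} for triangles, and to Dunn and Liebenau~\cite{DL}, building on~\cite{MSV}, for all larger cliques.

Less is known when $k$ grows. H\`an, R\"odl and Szab\'o~\cite{HRS} showed that $s_r(K_k)=O(r^3k^2\log^3r\log^2k)$ for $r<k^2$. Bamberg, Bishnoi and Lesgourgues~\cite{BBL} proved the bound $O(r^{5/2}k^5)$, and conjectured that $r^2k^2$ is an upper bound up to logarithmic factors. Attwa, Mattheus, Szab\'o and Verstraete~\cite{AMSV} obtained
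\[
s_r(K_k)=O\big(r^{2+30/k}k^2\log^{20}r\log^{20}k\big)
\]
for large $r,k$ with $k\leq r\log^2r$. Our main result has no logarithmic factor, and it covers every number of colours from two up to nearly exponential in $k$. Throughout, $\log$ is to base two.

\begin{theorem}\label{thm:main}
There are absolute constants $A,C$ such that, for all $r,k\geq2$ with $k\geq\log r\cdot\log^Ak$,
\[
s_r(K_{k+1})\leq Cr^2k^2 .
\]
\end{theorem}

Some restriction on $r$ is necessary, in view of the result for fixed $k$. We do not prove a matching lower bound when $r$ grows. The lower bounds $\Omega(rk^2)$ of~\cite{Dam,Tran} and $\Omega(r^2k)$ of~\cite{AMSV} show that neither exponent can be reduced.

Our second result is about a parameter that has been studied together with $s_r(K_k)$ since~\cite{HRS}. The \emph{vertex Folkman number} $F(r,k)$ is the least order of a $K_{k+1}$-free graph in which every $r$-colouring of the vertices has a monochromatic $K_k$. For fixed $r$, Dudek and R\"odl~\cite{DR} proved $F(r,k)=O(k^2\log^4k)$, and this was improved to $O(k^2\log^2k)$ in~\cite{HRS}. Since $F(r,k)\geq k$, the next theorem determines $F(r,k)$ for fixed $r$ up to a power of $\log k$.

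\begin{theorem}\label{thm:folkman}
There is an absolute constant $A$ such that $F(r,k)\leq r^9k\log^Ak$ for all $r\geq2$ and all $k$ larger than an absolute constant.
\end{theorem}

\textbf{Tools.}
Following~\cite{FGLPS}, we call a $K_{k+1}$-free graph on $n$ vertices \emph{$(n,r,k)$-critical} if every set of at least $n/r$ vertices contains a $K_k$. We use the following reduction.

\begin{theorem}[\cite{FGLPS}]\label{thm:reduction}
Let $r,k\geq2$. If there are $r$ pairwise edge-disjoint $(n,r,k)$-critical graphs on a common vertex set, then $s_r(K_{k+1})\leq n$.
\end{theorem}

Critical graphs are usually built by placing random complete $k$-partite graphs on the lines of a finite geometry~\cite{AMSV,DR,FGLPS,HRS}. A random half of a complete $k$-partite graph is likely to miss a part unless the graph has $\Omega(k\log k)$ vertices, and this is a source of logarithmic losses. We replace it by a graph of linear order. It is convenient to describe the complement.

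\begin{definition}
A graph $H$ is \emph{$(\rho,\pi)$-reliable} if, when each vertex is kept independently with probability $\rho$, the independence number decreases with probability at most $\pi$.
\end{definition}

\begin{theorem}\label{thm:random}
There are constants $A,C$ such that for every large $k$ there is a $\big(\frac12,\exp(-k/\log^Ak)\big)$-reliable graph with independence number $k$ and at most $Ck$ vertices.
\end{theorem}

Theorems~\ref{thm:folkman} and~\ref{thm:random} both rest on the following construction.

\begin{theorem}\label{thm:robust}
There is a constant $A$ such that for every large $k$ there is a graph $G$ on at most $(2+o(1))k$ vertices with $\chi(G)\leq\log^Ak$ and
\[
\alpha(G-X)=\alpha(G)=k\qquad\text{for every $X\subseteq V(G)$ with $|X|\leq k/\log^Ak$.}
\]
\end{theorem}

The constant $2$ is optimal: by a theorem of Hajnal~\cite{Haj}, if $\alpha(G)>|V(G)|/2$ then some vertex lies in all maximum independent sets. Bollob\'as, Erd\H{o}s and Tuza conjectured that the maximum independent sets of an $n$-vertex graph with linear independence number can be hit by $o(n)$ vertices. Alon~\cite{Alon} gave examples that need $\Omega(\sqrt n)$, and Xu~\cite{Xu} has very recently disproved the conjecture. So the size of $X$ in Theorem~\ref{thm:robust} is not in itself a record. Our applications also need a graph for every $k$, and a small chromatic number, and the failure of the conjecture does not by itself provide these. Our construction does not use~\cite{Xu}. Random deletions were studied by Alon, Friedgut, Kalai and Kindler~\cite{AFKK}, who conjectured that a linear independence number always drops by a linear amount in a random half. Theorem~\ref{thm:random} is a quantitative counterexample.

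We borrow several devices from theoretical computer science: the encoding of a computation by an independent set~\cite{FGLSS}, small-bias sets~\cite{AGHP}, routing through random intermediate nodes~\cite{Val}, and mutual exclusion by majorities~\cite{UW}.

\textbf{Organisation.}
Section~\ref{sec:pack} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:random}. Theorem~\ref{thm:robust} is proved in Section~\ref{sec:robust}, and Theorems~\ref{thm:random} and~\ref{thm:folkman} in Section~\ref{sec:amplify}. Section~\ref{sec:remarks} contains open problems.

\section{Passing to a single graph}\label{sec:pack}

As in~\cite{FGLPS,HRS}, we distribute the lines of an affine plane among the colours at random.

\begin{lemma}\label{lem:pack}
For every integer $C_0\geq1$ there is a constant $C$ with the following property. Let $r\geq2$ and $C\ln(er)\leq\lambda\leq k$. If there is a $(\frac12,e^{-\lambda})$-reliable graph with independence number $k$ and at most $C_0k$ vertices, then $s_r(K_{k+1})\leq Cr^2k^2$.
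\end{lemma}

\begin{proof}
We take $C$, and hence $k$ and $\lambda$, large in terms of $C_0$. Let $R$ be the complement of the given graph, let $n_0=|V(R)|$ and put $m=10C_0k$.

The probability that a uniformly random $s$-subset of $V(R)$ contains no $K_k$ is non-increasing in $s$. A random half has at most $n_0/2$ vertices with probability at least $1/2$, so the former probability is at most $2e^{-\lambda}$ for $s\geq n_0/2$. Therefore $m$ independent uniform vertices of $R$ span no $K_k$ with probability at most
\begin{equation}\label{eq:sample}
2^{n_0}2^{-m}+2e^{-\lambda}\leq e^{-\lambda/2}.
\end{equation}

Let $q$ be the power of two with $16rm\leq q<32rm$, and put $p=k/(100q)$ and $j=\lceil k^{1/3}\rceil$. Note that $p\leq1/(2r)$. Independently for each line of the affine plane of order $q$, give the line colour $i$ with probability $p$ for each $i\in[r]$, and otherwise leave it uncoloured. We claim that both of the following hold with positive probability.
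\begin{itemize}
\item[(i)] Every point lies on at least $k/200$ and at most $k/50$ lines of each colour.
\item[(ii)] If $j$ points determine at least $j^2/5$ lines, then these lines do not all have the same colour.
\end{itemize}
By the Chernoff bound, (i) fails with probability at most $rq^2e^{-\Omega(k)}<1/2$. Since $(2r)^{j/5}\geq q^3$, (ii) fails with probability at most $rq^{2j}p^{j^2/5}\leq rq^{-j}<1/2$. Fix such a colouring.

For each coloured line $\ell$ choose independently a uniformly random map $\varphi_\ell\colon\ell\to V(R)$. Two points $x,y$ are adjacent in $G_i$ if the line $\ell$ through them has colour $i$ and $\varphi_\ell(x)\varphi_\ell(y)\in E(R)$. The graphs $G_1,\dots,G_r$ are edge-disjoint.

Suppose that $K$ is a clique of size $k+1$ in $G_i$. It is not contained in a line, because $R$ is $K_{k+1}$-free. So for every line $\ell$ there is a point of $K\setminus\ell$, and it is joined to the points of $K\cap\ell$ by distinct lines of colour $i$. By (i), $|K\cap\ell|\leq k/50$.

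Call $\ell$ \emph{heavy} if $|K\cap\ell|\geq k^{3/5}$. There are fewer than $s=\lceil2k^{2/5}\rceil$ heavy lines, as $s$ of them would cover at least $sk^{3/5}-\binom s2>k+1$ points of $K$. Hence the sum of $|K\cap\ell|$ over heavy lines is at most $k+1+\binom s2\leq2k$, and at most $k^2/50$ pairs of points of $K$ lie on heavy lines. Now choose $j$ distinct points of $K$ at random. The line through two given ones among them contains no third with probability at least
\[
\frac{24}{25}\Big(1-\frac{jk^{3/5}}{k-1}\Big)\geq\frac12 .
\]
So some $j$ points of $K$ determine at least $\frac12\binom j2\geq j^2/5$ lines, all of colour $i$. This contradicts (ii), and so $G_i$ is $K_{k+1}$-free.

Finally, fix a colour $i$ and a set $U$ of $\lceil q^2/r\rceil$ points. By (i) there are at most $qk/50$ lines of colour $i$, and summing over them gives
\[
\sum_\ell\Big\lfloor\frac{|U\cap\ell|}{m}\Big\rfloor\geq\frac{q^2}{r}\cdot\frac{k}{200m}-\frac{qk}{50}\geq\frac{3qk}{50}.
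\]
By~\eqref{eq:sample} and independence, $G_i[U]$ contains no $K_k$ with probability at most $\exp(-3\lambda qk/100)$. The number of pairs $(i,U)$ is at most $(er)^{3q^2/r}\leq\exp(960C_0qk\ln(er))$. Thus, with positive probability, every $G_i$ is $(q^2,r,k)$-critical. Theorem~\ref{thm:reduction} gives $s_r(K_{k+1})\leq q^2\leq(320C_0)^2r^2k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A'$ be the exponent in Theorem~\ref{thm:random} and put $A=A'+1$. Then $\lambda=k/\log^{A'}k$ is at least $\log r\log k$, so Lemma~\ref{lem:pack} applies once $k$ exceeds an absolute constant. Only finitely many admissible pairs $(r,k)$ remain, and they are covered by enlarging $C$.
\end{proof}

\section{Surviving arbitrary deletions}\label{sec:robust}

In this section we prove Theorem~\ref{thm:robust}. We first describe the idea. Apart from a few \emph{bonus} vertices, the graph is covered by $k$ small cliques, called slots. An independent set can earn a bonus vertex by exhibiting a slot that it dominates completely, and hence cannot use. A computation, carried out by the independent set itself, checks that no slot is exhibited twice. This keeps the independence number at $k$. After a deletion, we dominate the damaged slots and collect a bonus for each. Doing so dominates further slots, including some that take part in the computation, and an expander keeps this chain reaction small.

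\subsection{The construction}

Let $L=\lceil\log k\rceil$, and let $a\geq5$ be an absolute integer constant specified below. Choose powers of two $B=2^b$ and $q$ with
\[
L^{a+1}\leq k/B<2L^{a+1},\qquad L^{a+3}\leq q<2L^{a+3}.
\]
Put $N=B/q^2=2^d$, $w=\lceil k/B\rceil$ and $\mu=L/q$. Then $w\mu\leq2/L$.

\textbf{Cells and ports.}
A \emph{cell} is a triple $v=(u,\xi,\eta)\in\F_2^d\times\F_q\times\F_q$. Fixing a basis of $\F_q$ over $\F_2$, we also view cells as elements of $\F_2^b$. Define
\[
e_1(v)=u,\qquad e_2(v)=u+g(\xi,\eta),\qquad\text{where }g(\xi,\eta)=\big(\langle\xi^i,\eta\rangle\big)_{i=0}^{d-1}.
\]
A \emph{port} is an element of $\{1,2\}\times\F_2^d$. The two ports of $v$ are $(1,e_1(v))$ and $(2,e_2(v))$.

The vectors $g(\xi,\eta)$ form the small-bias set of~\cite{AGHP}. For non-zero $c\in\F_2^d$, the average of $(-1)^{\langle c,g(\xi,\eta)\rangle}$ equals the proportion of $\xi$ with $\sum_ic_i\xi^i=0$, which is at most $d/q\leq\mu$. By Fourier expansion, if $Z_1,Z_2\subseteq\F_2^d$ have size at most $\mu N$, then
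\begin{equation}\label{eq:mix}
\big|\{v:e_1(v)\in Z_1,\ e_2(v)\in Z_2\}\big|\leq q^2\Big(\frac{|Z_1||Z_2|}{N}+\mu\sqrt{|Z_1||Z_2|}\Big)\leq2\mu^2B .
\end{equation}

The \emph{slots} are the integers $0,\dots,k-1$, written as strings of $L$ bits. Slot $x$ belongs to the cell $v(x)$ given by its last $b$ bits. Each cell has between $L^{a+1}$ and $w$ slots.

An \emph{interval} is the set of all strings in $\F_2^d$ with a given prefix. Its \emph{parent} is obtained by dropping the last bit of the prefix. A cell $v$ \emph{lies over} an interval $Q$ if $e_1(v)\in Q$, so exactly $q^2|Q|$ cells lie over $Q$.

\textbf{Resources and claims.}
A cell $v$ owns the following \emph{resources}, at most $5L$ in all:
\begin{itemize}
\item a \emph{lock} $(v,j)$ for each $j\in[2L+1]$;
\item a \emph{switch} $(v,p,Q)$ for each $p\in\{1,2\}$ and each interval $Q$ over which $v$ lies. Its \emph{range} is the set of ports $\{p\}\times Q$.
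\end{itemize}
A \emph{seed} is a list of affine maps $h_1,\dots,h_{2L+1}\colon\F_2^L\to\F_2^b$. Given a seed, a \emph{claim} consists of a slot $x$ and $L+3$ resources, which may belong to any cells:
\begin{itemize}
\item $L+1$ of the $2L+1$ locks $(h_j(x),j)$;
\item for each of the two ports of $v(x)$, a switch whose range contains it.
\end{itemize}
Two claims on the same slot, with respect to the same seed, always share a lock.

\textbf{States.}
For every ordered pair of cells that differ in exactly one bit, there are $L^3$ \emph{wires} from the first to the second. A wire is either empty or carries the name of one resource. A \emph{state} of a cell $v$ specifies a seed, at most one claim with respect to that seed, which of the resources of $v$ are \emph{active}, and the contents of all wires entering or leaving $v$. It must satisfy the following equality of multisets:
\begin{equation}\label{eq:flow}
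\{\text{resources in the claim}\}+\{\text{incoming contents}\}=\{\text{active resources}\}+\{\text{outgoing contents}\}.
\end{equation}

Encode states as strings of $L^{O(1)}$ bits, with a separate field for the seed and for each wire, in the same format for all cells. We include a flag for the presence of a claim, a flag for each resource of $v$ saying whether it is active, and a flag for each wire saying whether it is non-empty. Whether a string encodes a state of $v$ can be checked in time polynomial in $L$, given $k,b,v$ and the multiplication table of the basis of $\F_q$. So it is decided by a Boolean circuit of fan-in two and size $L^{O(1)}$. These exponents use only $b,\log q\leq L$ and do not depend on $a$.

The cell $v$ has one \emph{variable} for each input of its circuit, whose value is a bit, and one for each gate, whose value is the pair of bits entering the gate. For the output gate we allow only the pairs that make it accept. Two assignments of values to variables \emph{conflict} in the following cases:
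\begin{itemize}
\item they give different values to the same variable;
\item one variable feeds a gate of the same cell, and the bit it produces differs from the corresponding bit in the value of that gate;
\item they belong to different cells and give different values to the same bit of the seed, or to the same bit of the same wire.
\end{itemize}
Each variable is \emph{held} by $M=2L^4$ slots of its cell, and no slot holds two variables. We choose $a$ so that this uses at most $L^a$ slots per cell. The remaining slots have a single dummy value, which conflicts with nothing.

\textbf{The graph.}
For every slot $x$, every value it can hold and every port of $v(x)$, the graph $G$ has a vertex with that slot, value and port. There is one exception. If $x$ holds the flag of a wire from $v(x)$ to $v'$, then the value ``non-empty'' has four vertices, one for each choice of a port of $v(x)$ and a port of $v'$; such a vertex has both chosen ports. In addition, each cell has two \emph{bonus} vertices, one with each of its ports. The edges are as follows.
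\begin{itemize}
\item[(E1)] The vertices of a slot form a clique, and so do the two bonus vertices of a cell.
\item[(E2)] Vertices representing conflicting assignments are adjacent.
\item[(E3)] The bonus vertices of a cell are adjacent to the vertices saying that this cell has no claim.
\item[(E4)] A vertex saying that a switch is active is adjacent to every vertex that has a port in the range of that switch.
\end{itemize}
Any vertex that (E4) would join to itself is discarded.

The number of vertices is at most $2k+O(L^aB)=(2+o(1))k$. Also $wL\leq L^{O(1)}$ and $\mu N/2=LB/(2q^3)\geq k/L^{O(1)}$. Hence Theorem~\ref{thm:robust} follows from the next three lemmas.

\begin{lemma}\label{lem:upper}
We have $\alpha(G)\leq k$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If $|X|\leq\mu N/2$, then $\alpha(G-X)\geq k$.
\end{lemma}

\begin{lemma}\label{lem:chi}
We have $\chi(G)=O(wL)$.
\end{lemma}

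\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $I$ be independent. A port is \emph{closed} if it lies in the range of a switch that some vertex of $I$ declares active. A cell is \emph{shut} if both its ports are closed. By (E4), no vertex of $I$ has a closed port, so $I$ has no vertex in a shut cell. A cell is \emph{sound} if each of its variables receives a value from some vertex of $I$, and \emph{faulty} if it is neither shut nor sound.

By (E2), $I$ defines a state of each sound cell. These states have a common seed, and they agree on every wire between two sound cells. Let $c$ be the number of claims in them, let $f$ be the number of faulty cells, and let $\sigma$ be the number of slots in shut cells. Each faulty cell has $M$ slots that miss $I$. By (E1) and (E3),
\begin{equation}\label{eq:count}
|I|\leq(k-\sigma-Mf)+(f+c).
\end{equation}

If a sound cell declares an outgoing wire non-empty, then a vertex of $I$ has a port of the cell at the other end. So that cell is not shut. For a resource $\tau$, let $m_\tau$ be the number of wires from sound cells to faulty cells that carry $\tau$, according to the sound cell. Then $\sum_\tau m_\tau\leq bL^3f\leq L^4f$. Sum~\eqref{eq:flow} over all sound cells. The wires between sound cells cancel. We find that $\tau$ occurs in at most $m_\tau+1$ claims, and in at most $m_\tau$ claims unless it is active in a sound cell.

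We can therefore discard at most $L^4f$ claims so that the remaining ones use only active resources, and no resource twice. These claims share no lock, so they concern distinct slots. Their switches are active, so these slots lie in shut cells. Hence $c\leq\sigma+L^4f$. Since $M\geq L^4+1$, \eqref{eq:count} gives $|I|\leq k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $S_0$ be the set of cells that have a vertex in $X$. We first choose a set $S\supseteq S_0$ of cells to give up, and then make a claim on each of their slots.

\emph{The cells to give up.}
For cells $v,z$, let $P(v,z)$ be the path from $v$ to $z$ in the cube $\F_2^b$ that corrects the bits from left to right. A given cell is the position after $i$ bits have been examined for exactly $B$ pairs $(v,z)$. Hence it lies on at most $(b+1)B$ of these paths.

Let $S$ be any set of at most $2\mu^2B$ cells. Let $Y=Y(S)$ be the set of their slots. Let $D=D(S)$ be the set of cells $v$ for which more than $B/4$ of the paths $P(v,z)$ meet $S$. Then $S\subseteq D$ and $|D|\leq4(b+1)|S|\leq w|S|$, so
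\begin{equation}\label{eq:load}
|Y|+|D|\leq4w\mu^2B\leq B/100 .
\end{equation}
For $p\in\{1,2\}$, call an interval $Q$ \emph{$p$-crowded} if
\[
|\{x\in Y:e_p(v(x))\in Q\}|+|\{v\in D:e_1(v)\in Q\}|>q^2|Q| .
\]
By~\eqref{eq:load}, the interval $\F_2^d$ is not crowded. Let $Z_p(S)$ be the union of $e_p(S_0)$ and the parents of all $p$-crowded intervals. The maximal $p$-crowded intervals are disjoint, so
\[
|Z_p(S)|\leq|S_0|+\frac{2(|Y|+|D|)}{q^2}\leq\frac{\mu N}{2}+8w\mu^2N\leq\mu N .
\]
Let $\Phi(S)$ be the set of cells $v$ with $e_1(v)\in Z_1(S)$ and $e_2(v)\in Z_2(S)$. It contains $S_0$, and by~\eqref{eq:mix} it again has size at most $2\mu^2B$. Moreover, $\Phi$ is monotone under inclusion. Iterating from the empty set, we reach a set $S$ with $\Phi(S)=S$. Fix this $S$ and the corresponding $Y,D,Z_1,Z_2$.

\emph{Switches.}
Fix $p$ and go through the intervals in order of increasing size. At an interval $Q$, match as many as possible of the unmatched slots $x\in Y$ with $e_p(v(x))\in Q$ to unmatched cells $v\notin D$ lying over $Q$. A slot matched to $v$ at this step receives the switch $(v,p,Q)$.

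Suppose one of these slots is still unmatched after the step. Then every cell outside $D$ over $Q$ is matched to a slot $x$ with $e_p(v(x))\in Q$, so $Q$ is $p$-crowded. It follows that all slots of $Y$ are matched in the end. It also follows that the interval of the switch given to $x$ is either the parent of a $p$-crowded interval or the singleton $\{e_p(v(x))\}$. In both cases it is contained in $Z_p$, in the second because $v(x)\in S=\Phi(S)$. No switch is given out twice.

\emph{Locks.}
Choose the seed uniformly at random. Call $j$ \emph{bad} for $x\in Y$ if $h_j(x)\in D$, or if $h_j(x)=h_j(x')$ for some other $x'\in Y$. By~\eqref{eq:load} this has probability at most $1/100$, independently for different $j$. So $x$ has more than $L$ bad indices with probability at most $2^{2L+1}100^{-L-1}<1/k$. Fix a seed for which this happens for no $x\in Y$, and give each $x$ the locks $(h_j(x),j)$ of $L+1$ indices that are not bad.

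We now have a claim on every slot of $Y$. The resources in these claims are distinct, and their owners lie outside $D$. Declare exactly these resources active, and place the claims at distinct cells outside $D$, which is possible by~\eqref{eq:load}.

\emph{Wires.}
Each active resource must be routed from the cell $v$ holding its claim to its owner $v'$. Each cell occurs at most $(L+3)+5L\leq7L$ times as such an end. Since $v,v'\notin D$, there are at least $B/2$ cells $z$ for which both $P(v,z)$ and $P(v',z)$ avoid $S$. Choose one uniformly, independently for each resource, and take a path from $v$ to $v'$ inside $P(v,z)\cup P(v',z)$. The expected number of chosen paths through a given cell is at most
\[
\frac2B\cdot7L\cdot(b+1)B\leq14L^2 .
\]
By the Chernoff bound, this number exceeds $L^3$ with probability at most $2^{-L^3}$. So we can choose the paths with at most $L^3$ through each cell. Write the name of each resource on one wire for each step of its path, using no wire twice, and leave all other wires empty. Then~\eqref{eq:flow} holds, and every cell outside $S$ has a state.

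\emph{The independent set.}
Since $S=\Phi(S)$, we can choose for each cell outside $S$ one of its ports that is not in $(\{1\}\times Z_1)\cup(\{2\}\times Z_2)$. From each slot outside $Y$, take the vertex that has the value dictated by the state and has only chosen ports. This is also possible for the flags of non-empty wires, because both ends of such a wire lie outside $S$. From each cell holding a claim, take the bonus vertex with the chosen port.

No chosen port is in the range of an active switch. Hence none of these vertices was discarded, and they span no edge of type (E4). They span no edge of the other three types by construction. They avoid $X$ because $S_0\subseteq S$, and there are $(k-|Y|)+|Y|=k$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
Label each vertex by the index of its slot within its cell (or by the word ``bonus''), by its value, and by the first coordinates of its ports. If the vertex declares a switch $(v,p,Q)$ active, add $p$ to the label. If moreover its port is $(p,z)$, then $z\notin Q$, and we also add a position $i$ at which $z$ differs from the prefix of $Q$, together with the bit $z_i$. There are $O(wL)$ labels.

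Two vertices with the same label lie in different cells and have the same value, so only (E4) could join them. In that case both declare switches active with the same $p$, and both have ports with first coordinate $p$. But then both ports have the bit $z_i$ in position $i$, while all ports in both ranges have the opposite bit. So the labelling is a proper colouring.
\end{proof}

\section{Reliable graphs and critical graphs}\label{sec:amplify}

Theorem~\ref{thm:robust} allows only a small proportion of the vertices to be deleted. In this section we raise that proportion, first for random deletions and then for arbitrary ones.

\begin{lemma}\label{lem:inner}
There is a constant $C$ such that for every large $\Lambda$ there is a $(\frac12,\Lambda^{-12})$-reliable graph $H$ with $\Lambda\leq\alpha(H)\leq\Lambda^{32}$ and at most $C\alpha(H)$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
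Let $\Lambda=\log^Ak$, with $A$ from Theorem~\ref{thm:robust}. Let $H_1$ be given by Lemma~\ref{lem:inner} and put $W=\alpha(H_1)$. Let $H_2$ be the disjoint union of $H_1$ and $K_W$. Then $\alpha(H_2)=W+1$, and both graphs are $(\frac12,2\Lambda^{-12})$-reliable and have $O(W)$ vertices. As $W^2=o(k)$, we can write $k=k_1W+k_2(W+1)$ with $k_1,k_2\geq k/(4W)$.

For $i=1,2$, take the graph of Theorem~\ref{thm:robust} for $k_i$. Replace each vertex by a copy of $H_i$ and each edge by a complete bipartite graph. The disjoint union of the two resulting graphs has independence number $k$ and $O(k)$ vertices. Its independence number can decrease in a random half only if, for some $i$, that of more than $k_i/\Lambda$ of the at most $3k_i$ copies of $H_i$ decreases. The probability of this is at most
\[
\sum_{i=1}^2\big(3e\Lambda\cdot2\Lambda^{-12}\big)^{k_i/\Lambda}\leq2\exp\Big(-\frac{k}{4\Lambda^{33}}\Big)\leq\exp\Big(-\frac{k}{\Lambda^{34}}\Big).\qedhere
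\]
\end{proof}

\begin{lemma}\label{lem:critical}
Let $K$ be a positive integer. Let $R$ be a $K_{k+1}$-free graph on at most $3k$ vertices whose vertex set is a union of $K$ cliques. Suppose that $R-X$ contains $K_k$ whenever $|X|\leq k/K$. Then for every $r\geq2$ there is an $(n,r,k)$-critical graph with $n\leq(2000r^3K^2)^3k$.
\end{lemma}

An $(n,r,k)$-critical graph shows that $F(r,k)\leq n$. So Lemma~\ref{lem:critical}, applied to the complement of the graph in Theorem~\ref{thm:robust}, proves Theorem~\ref{thm:folkman}.

\subsection{Proofs of the lemmas}

The graph of Lemma~\ref{lem:inner} is built in rounds. Each round takes many copies of the previous graph, and adds a few vertices that allow any one copy to be given up.

\begin{lemma}\label{lem:step}
Let $N$ be a power of two, and let $3\leq t\leq N$ and $c\geq1$ be integers. Let $H$ be a $(\rho(1-2/t),\pi)$-reliable graph with $\alpha(H)=W$, and suppose that
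\[
\pi^+:=(N^3t^2\pi)^2+(t+1)N^2W(1-\rho)^c<1 .
\]
Then there is a $(\rho,\pi^+)$-reliable graph with independence number $(N^3+t)W$ and with $N^3|V(H)|+(t+1)cN^2W$ vertices.
\end{lemma}

\begin{proof}
Fix $T\subseteq\F_N$ with $|T|=t$. Partition $V(H)$ uniformly at random into parts indexed by $T$, and keep each vertex with probability $\rho$. The kept vertices outside two given parts form a random set of density $\rho(1-2/t)$. By the union bound and averaging, we can fix the partition so that the following holds with probability at least $1-t^2\pi$: whichever two parts are removed, the remaining kept vertices contain an independent set of size $W$. We then say that $H$ is \emph{intact}.

Take a copy $H_f$ of the partitioned graph for each polynomial $f$ over $\F_N$ of degree at most two. Introduce $t+1$ variables $y$ and $y_p$, $p\in T$, with values in $\F_N^2$. For each variable add $W$ cliques, each with $c$ vertices for every value. Add the following edges:
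\begin{itemize}
\item between vertices giving different values to the same variable;
\item between $y=(\beta,\gamma)$ and $y_p=(\delta,\varepsilon)$ if $\delta\neq\beta p+\gamma$;
\item between $y_p=(\delta,\varepsilon)$ and $y_{p'}=(\delta',\varepsilon')$ if $\varepsilon\neq\varepsilon'$;
\item between $y_p=(\delta,\varepsilon)$ and all of part $p$ of $H_f$ if $f(p)=\delta p+\varepsilon$.
\end{itemize}
An independent set that gives no value to some variable has at most $N^3W+tW$ vertices. If it gives a value to every variable, then these values determine a polynomial $f(x)=\beta x^2+\gamma x+\varepsilon$, and the set misses $H_f$. It then has at most $(N^3-1)W+(t+1)W$ vertices. Both bounds equal $(N^3+t)W$.

Now keep each vertex with probability $\rho$. With probability at least $1-\pi^+$, all copies but at most one are intact, and each added clique keeps a vertex of every value. In that case choose $f$ so that all copies other than $H_f$ are intact, and take from each added clique a vertex with the value corresponding to $f$. Any other polynomial agrees with $f$ in at most two points. So in each other copy at most two parts have a chosen neighbour, and we can take $W$ further vertices there. This gives an independent set of size $(N^3+t)W$.
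\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Let $m_0$ be a large constant and $m_{i+1}=\lceil5m_i/4\rceil$. Put $N_i=2^{m_i}$ and $\rho_i=\frac12\prod_{j\geq i}(1-2/m_j)$, so that $\frac14\leq\rho_i\leq\frac12$. We construct $(\rho_i,N_i^{-12})$-reliable graphs $H_i$ with $W_i:=\alpha(H_i)\leq N_i^{16}$.

Let $H_0$ be a sufficiently large clique. Given $H_i$, apply Lemma~\ref{lem:step} with $N=N_i$, $t=m_i$, $c=100m_i$ and $\rho=\rho_{i+1}$. Then
\[
\pi^+\leq N_i^{-16}+N_i^{19}(3/4)^{100m_i}\leq2N_i^{-16}\leq N_{i+1}^{-12}
\]
and $N_{i+1}\leq N_i^3\leq W_{i+1}\leq N_i^{20}\leq N_{i+1}^{16}$. Moreover,
\[
\frac{|V(H_{i+1})|}{W_{i+1}}\leq\frac{|V(H_i)|}{W_i}+\frac{100m_i(m_i+1)}{N_i},
\]
so these ratios are bounded. Finally, take the least $i$ with $N_i\geq\Lambda$. For large $\Lambda$ we have $i\geq1$ and $N_i\leq\Lambda^2$, so $H=H_i$ has the required properties.
\end{proof}

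\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Partition $V(R)$ into cliques $C_1,\dots,C_K$, some possibly empty. Let $s$ be the power of two with $1000r^3K^2\leq s<2000r^3K^2$. As in~\cite{FGLPS}, consider the lines of $\F_s^3$ with directions $(1,\beta,\beta^2)$, $\beta\in\F_s$. There are $s^3$ such lines, each has $s$ points, and each point lies on $s$ of them. Any three directions are linearly independent, so no three lines form a triangle.

Give each incident pair of a point $x$ and a line $\ell$ an independent uniform label $c(x,\ell)\in[K]$. Call $\ell$ \emph{good} for a point set $P$ if every label occurs on at least $s/(8rK)$ points of $\ell\cap P$. If $|P|\geq s^3/(2r)$, then by counting incidences at least $s^3/(4r)$ lines contain at least $s/(4r)$ points of $P$. By the Chernoff bound, each of them fails to be good with probability at most $Ke^{-s/(32rK)}<2^{-16r}$, independently. So fewer than $s^3/(8r)$ lines are good with probability less than $2^{s^3}2^{-2s^3}$. By the union bound, we can fix the labels so that every such $P$ has at least $s^3/(8r)$ good lines.

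Replace each point $x$ by a clique $V_x$ of $k$ vertices, so that there are $n=ks^3$ vertices. For each incident pair choose independently a uniformly random injection $C_{c(x,\ell)}\to V_x$. For distinct $x,y\in\ell$, join a vertex of $V_x$ to a vertex of $V_y$ if they are images of adjacent vertices of $R$ under the injections of $(x,\ell)$ and $(y,\ell)$.

A clique inside one $V_x$ has at most $k$ vertices. Any other clique lies over a single line, because there are no triangles. Its vertices are then images of pairwise adjacent vertices of $R$. Hence the graph is $K_{k+1}$-free.

Let $U$ be a set of at least $n/r$ vertices. The set $P$ of points $x$ with $|U\cap V_x|\geq k/(2r)$ has size at least $s^3/(2r)$. Let $\ell$ be good for $P$, and say that a vertex of $R$ is \emph{missed} if none of its images over $\ell$ lies in $U$. If at most $k/K$ vertices are missed, then $U$ contains a $K_k$. A given set $X\subseteq V(R)$ is missed entirely with probability at most $(1-\frac1{2r})^{|X|s/(8rK)}$. So more than $k/K$ vertices are missed with probability at most
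\[
2^{3k}\exp\Big(-\frac{sk}{16r^2K^2}\Big)<2^{-8rk}.
\]
These events are independent for different lines. Therefore $U$ contains no $K_k$ with probability less than $2^{-ks^3}=2^{-n}$, and the union bound over $U$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} has the same order as the bound in~\cite{AMSV} for the semisaturated Ramsey number, where the graphs being packed need not be $K_{k+1}$-free. The main problem that we leave open is whether it is tight.

\begin{question}
Is there an absolute constant $c>0$ such that $s_r(K_{k+1})\geq cr^2k^2$ for all $r,k\geq2$?
\end{question}

For infinitely many $k$, the hypothesis of Theorem~\ref{thm:main} can be relaxed to $k\geq C\log r$. Indeed, by~\cite{Xu} there are $c>0$ and arbitrarily large $n$-vertex graphs with independence number $k\geq cn$ whose maximum independent sets cannot be hit by $cn$ vertices. Replacing each vertex by a clique of size $t$ gives a $(\frac12,2^{n-tcn})$-reliable graph, and for a large constant $t$ Lemma~\ref{lem:pack} applies with $\lambda=k$.

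The same substitution is not immediate in Theorem~\ref{thm:folkman}, because Lemma~\ref{lem:critical} also needs a small chromatic number.

\begin{question}
Are there a constant $K$ and, for every large $k$, a $K$-colourable graph with independence number $k$ whose maximum independent sets cannot be hit by $k/K$ vertices?
\end{question}

Such a graph has at most $Kk$ vertices. The proof of Lemma~\ref{lem:critical}, with a larger constant in the choice of $s$, would then give $F(r,k)=O(k)$ for every fixed $r$.

\end{document}
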